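\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\lin}{lin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\title[Generalized valuations and the polytope algebra]{A short proof of the Bernig--Faifman theorems on generalized valuations and the polytope algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS 2020 {\it Mathematics subject classification}: 52B45; 53C65}

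\begin{document}

\begin{abstract}
Bernig and Faifman showed that McMullen's polytope algebra embeds into the space of generalized translation invariant valuations, and that this space carries a partial convolution which corresponds to Minkowski addition of polytopes in general position. We give a short proof of both results. The convolution is defined by the same duality formula as the convolution of distributions. Its compatibility with Minkowski addition then follows from the continuity of valuations, and holds for all convex bodies whose generalized valuations are transversal.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real vector space of dimension $n\geq 1$. We write $\K$ for the space of non-empty compact convex sets in $V$ with the Hausdorff topology, and $\K^\infty$ for the dense subset of bodies with smooth boundary and positive curvature. A function $\psi:\K\to\C$ is a valuation if
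\begin{displaymath}
\psi(K\cup L)+\psi(K\cap L)=\psi(K)+\psi(L)
\end{displaymath}
for all $K,L\in\K$ with convex union. Basic examples are a Lebesgue measure $\vol$, the Euler characteristic $\chi\equiv1$, and $\mu_A:=\vol(\bullet+A)$ for $A\in\K$.

The continuous translation invariant valuations form a Banach space, whose $\GL(V)$-smooth vectors form the Fr\'echet space $\Val^\infty(V)$. By Alesker's irreducibility theorem \cite{alesker01}, the $\mu_A$ with $A\in\K^\infty$ span a dense subspace of $\Val^\infty(V)$. Bernig and Fu \cite{bernig_fu} proved that the rule
\begin{equation}\label{eq_bernig_fu}
\mu_A*\mu_B=\mu_{A+B}
\end{equation}
extends to a continuous bilinear product. It becomes independent of the choice of $\vol$ after tensoring with the line $\Dens(V^*)$ of densities on $V^*$.

The space of generalized translation invariant valuations is $\Val^{-\infty}(V):=\Val^\infty(V)^*\otimes\Dens(V)$. Thus
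\begin{displaymath}
\Val^{-\infty}(V)\otimes\Dens(V^*)=\Val^\infty(V)^*.
\end{displaymath}
This space contains $\Val^\infty(V)\otimes\Dens(V^*)$ by Alesker's Poincar\'e duality \cite{alesker04}. For each $K\in\K$ it also contains the evaluation functional
\begin{displaymath}
\langle M(K),\psi\rangle:=\psi(K).
\end{displaymath}

McMullen's polytope algebra $\Pi(V)$ \cite{mcmullen} is the abelian group with one generator $[P]$ for each polytope, subject to translation invariance and the valuation relation. Its multiplication is $[P]\cdot[Q]=[P+Q]$. Clearly $M$ induces an additive map on $\Pi(V)$. Our aim is to give a short proof of the following two theorems of Bernig and Faifman \cite{bernig_faifman}.

\begin{MainTheorem}\label{thm_injective}
Smooth translation invariant valuations separate the points of $\Pi(V)$. That is, $M:\Pi(V)\to\Val^{-\infty}(V)\otimes\Dens(V^*)$ has trivial kernel.
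\end{MainTheorem}

Transversality and general position have the same meaning as in \cite{bernig_faifman}, see Definitions \ref{def_transversal} and \ref{def_general_position}.

\begin{MainTheorem}\label{thm_convolution}
The space $\Val^{-\infty}(V)\otimes\Dens(V^*)$ carries a partially defined product $*$ such that:
\begin{enumerate}
\item The product $\phi_1*\phi_2$ is defined for every transversal pair $\phi_1,\phi_2$.
\item Its domain is $\GL(V)$-invariant, and $(g\phi_1)*(g\phi_2)=g(\phi_1*\phi_2)$.
\item It is bilinear, commutative and of degree $-n$. For a transversal triple, $(\phi_1*\phi_2)*\phi_3$ and $\phi_1*(\phi_2*\phi_3)$ are defined and equal.
\item On $\Val^\infty(V)\otimes\Dens(V^*)$ it is the Bernig--Fu convolution.
\item For $x,y\in\Pi(V)$ in general position, the pair $M(x),M(y)$ is transversal and $M(x)*M(y)=M(x\cdot y)$.
\end{enumerate}
\end{MainTheorem}

In \cite{bernig_faifman}, generalized valuations are first identified with certain pairs of currents, using the theory of valuations on manifolds, and the convolution is given by a formula for these pairs. The hardest step is the volume component of (5). It requires a current on the sphere which measures volumes of spherical joins. The boundary of this current is found by geometric measure theory, and the outcome is compared with a formula for mixed volumes of polytopes. Later, Alesker and Bernig \cite{alesker_bernig17} defined a convolution of valuations on Lie groups. Bernig and Lebovici \cite{bernig_lebovici} used characteristic cycles to match it, under transversality assumptions, with the convolution of subanalytic constructible functions.

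We start instead from the usual formula for the convolution of distributions, applied to Minkowski addition:
\begin{equation}\label{eq_idea}
\langle\phi_1*\phi_2,\psi\rangle=\Big\langle\phi_1,\ K\mapsto\big\langle\phi_2,\psi(K+\bullet)\big\rangle\Big\rangle.
\end{equation}
The inner function is defined on $\K^\infty$. Averaging it over small rotations yields smooth valuations, and transversality ensures that the values of $\phi_1$ on these averages converge. For $\phi_1=M(P)$ and $\phi_2=M(Q)$, these values are averages of $\psi(gP+Q)$ over rotations $g$ near the identity. They tend to $\psi(P+Q)$ because $\psi$ is continuous. So the identity in (5) requires no computation with polytopes.

\medskip
{\bf Remarks:}
\begin{enumerate}
\item We rely on Alesker's representation of smooth valuations by differential forms, on McMullen's separation theorem for $\Pi(V)$, and on textbook facts about wave fronts and Hodge theory. Item (4) also uses the basic properties of the smooth structures that occur in its statement. This background is used in \cite{bernig_faifman} as well, the separation theorem in its version for cone groups. No result of \cite{bernig_faifman} enters our proofs.
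\item Several tools are borrowed. Encoding a convex body by an exponential, so that Minkowski sums become products, is a version on the sphere of Berndtsson's superform description \cite{berndtsson} of valuations and of the Bernig--Fu convolution. Primitives obtained from the Green operator, and smoothing by a group action, both appear in \cite{bernig_faifman}. For generalized valuations viewed as functions on smooth bodies, compare \cite{alesker_faifman}. What we add is the use of \eqref{eq_idea} as the definition, by way of Proposition \ref{prop_pairing}.
\item Transversality of the triple is also the hypothesis under which associativity is proved in \cite{bernig_faifman}. The mere existence of both bracketings does not suffice, see Remark \ref{rem_associativity}.
\end{enumerate}

\subsection*{Plan of the paper}

Section \ref{sec_prelim} describes valuations by currents on the sphere. Theorem \ref{thm_injective} is proved in Section \ref{sec_embedding}. In Section \ref{sec_convolution} we justify \eqref{eq_idea} and deduce items (1)--(4) of Theorem \ref{thm_convolution}. Item (5) is proved in Section \ref{sec_compatibility}.

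\section{Preliminaries}
\label{sec_prelim}

Fix a Euclidean structure and an orientation on $V$, with positive orthonormal basis $e_1,\ldots,e_n$ and Lebesgue measure $\vol$. This trivializes the lines of densities. The unit sphere $S$ is identified with the space of rays in $V^*$, so that $\GL(V)$ acts on it. For $n=1$, it consists of two oppositely oriented points and all currents below are smooth.

\subsection{Currents}

Let $\A:=\Omega(S)\otimes\Lambda V$ be the graded tensor product of the algebra of complex differential forms on $S$ with the exterior algebra of $V$. Thus the $e_i$ are odd, they anticommute with $1$-forms, and $de_i=0$. Even elements are central. Allowing distributions as coefficients, we obtain the space $\A^{-\infty}$, whose elements we call {\it currents}.

For a current $w$, let $\int w$ be the integral over $S$ of the $(n-1)$-form $\beta$ in its top component $\beta\,e_n\cdots e_1$. Then $\int dw=0$, and the pairing $\int w\omega$ identifies $\A^{-\infty}$ with the dual of $\A$.

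The group $\GL(V)$ acts on both factors of $\A$, preserving products and commuting with $d$. Since $g$ multiplies the orientation of $S$ by the sign of $\det g$, we have
\begin{equation}\label{eq_det}
\int gw=|\det g|\int w.
\end{equation}

Choose smooth probability densities $\rho_\epsilon$ on $\SO(n)$ whose supports shrink to the identity as $\epsilon\to0$, and put
\begin{displaymath}
w_\epsilon:=\int_{\SO(n)}gw\,\rho_\epsilon(g)\,dg.
\end{displaymath}
Then $w_\epsilon$ is smooth, because the infinitesimal rotations span every tangent space of $S$.

\subsection{Wave fronts}

The wave front $\WF(w)\subset T^*S\setminus0$ of a current is the union of the wave fronts of its local coefficients. It is empty exactly when $w$ is smooth. Pseudodifferential operators do not enlarge it \cite[Section 18.1]{hoermander}.

Currents $w_1,\ldots,w_m$ are {\it transversal} if $\eta_1+\cdots+\eta_m\neq0$ for all covectors $\eta_i\in\WF(w_i)\cup0$ which lie over one point and are not all zero. Two transversal currents $v,w$ have a product, with
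\begin{displaymath}
\WF(vw)\subset(\WF(v)\cup0)+(\WF(w)\cup0).
\end{displaymath}
It is obtained from the product of smooth forms by sequential continuity in H\"ormander's spaces $\mathcal D'_\Gamma$ \cite[Theorems 8.2.3, 8.2.4, 8.2.10]{hoermander}. Hence it is bilinear, graded commutative and $\GL(V)$-equivariant, satisfies the Leibniz rule, and is associative on transversal triples. Integrating $d(vw)$ gives
\begin{equation}\label{eq_stokes}
\int (dv)\,w=\int (dw)\,v\qquad\text{for odd transversal }v,w.
\end{equation}

The next lemma is a standard consequence of non-stationary phase, as in the proof of \cite[Theorem 8.2.4]{hoermander}. We include the argument.

\begin{Lemma}\label{lemma_smoothing}
If $v,w$ are transversal, then $\int vw_\epsilon\to\int vw$ as $\epsilon\to0$.
\end{Lemma}

\proof
Decompose $v$ and $w$ by a fine partition of unity. Pieces with disjoint supports contribute nothing for small $\epsilon$. We may therefore assume that $v,w$ are supported in one chart, and that their Fourier transforms decay rapidly outside closed cones $\Gamma_1,\Gamma_2$ with $(-\Gamma_1)\cap\Gamma_2=\{0\}$. Mollifying in the chart shows that
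\begin{displaymath}
\int vw=(2\pi)^{1-n}\int\hat v(-\eta)\hat w(\eta)\,d\eta,
\end{displaymath}
and the same formula holds with $w_\epsilon$ in place of $w$. The functions $\widehat{w_\epsilon}$ converge pointwise to $\hat w$ and obey a common polynomial bound. By dominated convergence, it suffices to show that $\widehat{gw}$ decays rapidly on $-\Gamma_1$, uniformly for $g$ near the identity.

We have
\begin{displaymath}
\widehat{gw}(\eta)=\int\left(\int e^{i(\langle g^{-1}y,\zeta\rangle-\langle y,\eta\rangle)}a_g(y)\,dy\right)\hat w(\zeta)\,d\zeta,
\end{displaymath}
where the matrix $a_g(y)$ is smooth in $(g,y)$ and vanishes for $y$ outside a fixed compact set. Let $\eta\in-\Gamma_1$. If $\zeta\in\Gamma_2$ or $|\zeta|\leq|\eta|/2$, the gradient of the phase has length at least $c(|\eta|+|\zeta|)$, with $c>0$ independent of $g$ near the identity. Integrating by parts, we find that the inner integral is $O((1+|\eta|+|\zeta|)^{-N})$ for every $N$. For all other $\zeta$, the inner integral is bounded and $\hat w(\zeta)$ satisfies this estimate. Integration over $\zeta$ gives the required decay.
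\endproof

\subsection{Valuations}

For $K\in\K^\infty$, let $x_K:S\to\partial K\subset V$ be the inverse Gauss map, regarded as an odd element of $\A$. Then $x_{K+L}=x_K+x_L$ and $x_{gK}=gx_K$. Set
\begin{displaymath}
\tau_K:=\exp(dx_K),\qquad \sigma_K:=\sum_{i=1}^n\frac1{i!}\,x_K(dx_K)^{i-1}.
\end{displaymath}

\begin{Lemma}\label{lemma_addition}
For $K,L\in\K^\infty$ we have $d\sigma_K=\tau_K-1$, $\int\sigma_K=\vol(K)$, and
\begin{displaymath}
\tau_{K+L}=\tau_L\tau_K,\qquad \vol(K+L)=\vol(L)+\int\tau_L\sigma_K.
\end{displaymath}
\end{Lemma}

\proof
The formulas for $d\sigma_K$ and $\tau_{K+L}$ are immediate. The divergence theorem on $K$, pulled back by $x_K$, reads $n!\vol(K)=\int x_K(dx_K)^{n-1}$. This gives $\int\sigma_K=\vol(K)$. By \eqref{eq_stokes}, the expression $\int x_1\,dx_2\cdots dx_n$ is symmetric in smooth maps $x_1,\ldots,x_n:S\to V$. Hence
\begin{displaymath}
\vol(K+L)-\vol(L)=\sum_{i=1}^n\frac{1}{i!(n-i)!}\int x_K(dx_K)^{i-1}(dx_L)^{n-i}=\int\tau_L\sigma_K.
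\end{displaymath}
\endproof

For $w\in\A^{-\infty}$ and $c\in\C$, define a function $\nu(w,c)$ on $\K^\infty$ by
\begin{displaymath}
\nu(w,c)(K):=\int\tau_Kw+c\vol(K).
\end{displaymath}
By Lemma \ref{lemma_addition},
\begin{equation}\label{eq_shift}
\nu(w,c)(K+\bullet)=\nu(\tau_Kw+c\sigma_K,\,c),\qquad K\in\K^\infty.
\end{equation}

The normal cycle $N(K)\subset V\times S$ of $K\in\K$ consists of the pairs $(y,u)$ such that $u$ is an outer normal of $K$ at $y$. It is oriented by the map $(y,u)\mapsto y+u$ onto the boundary of the parallel body. Alesker's representation theorem \cite[Theorem 5.2.1]{alesker06} states that the continuous map
\begin{displaymath}
(\gamma,c)\mapsto\int_{N(\bullet)}\gamma+c\vol\ \in\Val^\infty(V)
\end{displaymath}
is onto. Here $\gamma$ runs over the smooth translation invariant $(n-1)$-forms on $V\times S$.

For $K\in\K^\infty$, the normal cycle is the graph of $x_K=\sum_i x_K^ie_i$, and $\tau_K=\prod_i(1+dx_K^i\,e_i)$. So for $I\subset\{1,\ldots,n\}$ and $\beta\in\Omega^{n-1-|I|}(S)$,
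\begin{equation}\label{eq_dictionary}
\int_{N(K)}dy_I\wedge\beta=\pm\int\tau_K\,\beta e_{I^c},
\end{equation}
with a sign depending only on $n$ and $I$. For $\beta$ of any other degree the right hand side vanishes. We identify continuous valuations with their restrictions to $\K^\infty$. Alesker's theorem then says that
\begin{displaymath}
\nu:\A\oplus\C\to\Val^\infty(V)
\end{displaymath}
is a continuous surjection. By the open mapping theorem, it is a quotient map.

Each $\phi\in\Val^\infty(V)^*$ thus determines a current $\tau_\phi$ by
\begin{equation}\label{eq_tau}
\langle\phi,\nu(\omega,c)\rangle=\int\tau_\phi\,\omega+c\langle\phi,\vol\rangle,\qquad\omega\in\A.
\end{equation}
This current is even, since $\nu(\omega,0)=0$ for even $\omega$. For $K\in\K^\infty$ we have $\tau_{M(K)}=\tau_K$.

\begin{Definition}\label{def_transversal}
Elements $\phi_1,\ldots,\phi_m\in\Val^\infty(V)^*$ are transversal if the currents $\tau_{\phi_1},\ldots,\tau_{\phi_m}$ are transversal.
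\end{Definition}

In \cite{bernig_faifman} this condition is imposed on currents $T(\phi)$ on $V\times S$. The value of $T(\phi)$ on a compactly supported form is $\langle\phi,\int_{N(\bullet)}\gamma\rangle$, where $\gamma$ is the integral of all translates of that form. By \eqref{eq_dictionary}, the coefficients of $T(\phi)$ are, up to sign, the pull-backs to $V\times S$ of those of $\tau_\phi$. The two conditions are therefore the same.

\section{Embedding the polytope algebra}
\label{sec_embedding}

For a polytope $P$ and $u\in V$, let $P^u$ be the face on which $\langle u,\bullet\rangle$ is maximal. Comparing values at the vertices shows that
\begin{equation}\label{eq_faces}
P^{u+\xi}=(P^u)^\xi\qquad\text{for all sufficiently small }\xi\in V.
\end{equation}
For a face $F$, let $\lin F$ be the linear space parallel to $F$, and let $\check n(F,P):=\{u\in S:F\subset P^u\}$ be its spherical normal cone. With the orientation fixed above,
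\begin{equation}\label{eq_normal_cycle}
N(P)=\sum_{\dim F<n}F\times\check n(F,P).
\end{equation}

Given $0\leq k\leq n$ and orthonormal vectors $u_1,\ldots,u_{n-k}$, the associated {\it frame functional} is the additive map $\Pi(V)\to\R$ given by
\begin{displaymath}
[P]\mapsto\vol_k\big((\cdots(P^{u_1})^{u_2}\cdots)^{u_{n-k}}\big).
\end{displaymath}
McMullen's separation theorem \cite[Theorem 3]{mcmullen} says that an element of $\Pi(V)$ is zero if all frame functionals vanish on it.

\proof[Proof of Theorem \ref{thm_injective}]
It suffices to show that on any finite family of polytopes $P_i$, a given frame functional agrees with some smooth valuation. For $k=n$ take $\vol$.

Let $k<n$ and $E:=\{u_1,\ldots,u_{n-k}\}^\perp$. Let $u\in S\cap E^\perp$ be the direction of $u_1+tu_2+\cdots+t^{n-k-1}u_{n-k}$, with $t>0$ small. By \eqref{eq_faces}, the iterated face of $P_i$ is $P_i^u$. In particular $\lin P_i^u\subset E$.

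Choose a neighborhood $U$ of $u$ in $S$ which misses every normal cone of the $P_i$ that does not contain $u$. Since $u$ is relatively interior to $\check n(P_i^u,P_i)$, we may also assume that this cone agrees in $U$ with $S\cap E^\perp$ whenever $\dim P_i^u=k$. Orient the cylinder $E\times(S\cap E^\perp)$ as a boundary. Choose a constant $k$-form $\alpha$ on $V$ and an $(n-1-k)$-form $\beta$ supported in $U$ such that
\begin{displaymath}
\int_{F\times(S\cap E^\perp)}\alpha\wedge\beta=\vol_k(F)\qquad\text{for all polytopes }F\subset E.
\end{displaymath}
By \eqref{eq_normal_cycle}, only $k$-faces contained in $P_i^u$ contribute to $\int_{N(P_i)}\alpha\wedge\beta$. This integral therefore equals $\vol_k(P_i^u)$ for every $i$.
\endproof

\section{The partial convolution}
\label{sec_convolution}

We first extend the domain of a functional $\phi\in\Val^\infty(V)^*$. For a function $f$ on $\K^\infty$, write $(gf)(K):=f(g^{-1}K)$. By \eqref{eq_det},
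\begin{equation}\label{eq_action}
g\,\nu(w,c)=|\det g|^{-1}\nu(gw,c).
\end{equation}

\begin{Proposition}\label{prop_pairing}
Let $\phi\in\Val^\infty(V)^*$ and $f=\nu(w,c)$, where $w$ is transversal to $\tau_\phi$. Then
\begin{displaymath}
\langle\phi,f\rangle:=\int\tau_\phi w+c\langle\phi,\vol\rangle
\end{displaymath}
depends only on $\phi$ and on the function $f$. If $f$ extends continuously to $\K$ and $\phi=\sum_i a_iM(K_i)$ is a finite sum with $a_i\in\C$, $K_i\in\K$, then
\begin{displaymath}
\langle\phi,f\rangle=\sum_i a_if(K_i).
\end{displaymath}
\end{Proposition}

\proof
By \eqref{eq_action}, the pointwise average $f_\epsilon:=\int_{\SO(n)}gf\,\rho_\epsilon(g)\,dg$ equals $\nu(w_\epsilon,c)$, which is a smooth valuation. By \eqref{eq_tau} and Lemma \ref{lemma_smoothing},
\begin{displaymath}
\langle\phi,f\rangle=\lim_{\epsilon\to0}\langle\phi,f_\epsilon\rangle.
\end{displaymath}
This proves the first claim. In the situation of the second claim, the continuous extension of $f_\epsilon$ to $\K$ is the average of the extension of $f$. Hence $\langle\phi,f_\epsilon\rangle=\sum_i a_if_\epsilon(K_i)\to\sum_i a_if(K_i)$.
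\endproof

The form $\sigma_K$ has an analogue for every $\phi$.

\begin{Lemma}\label{lemma_primitive}
For each $\phi\in\Val^\infty(V)^*$ there is an odd current $\sigma_\phi$ with
\begin{displaymath}
d\sigma_\phi=\tau_\phi-\langle\phi,\chi\rangle,\qquad\int\sigma_\phi=\langle\phi,\vol\rangle,\qquad\WF(\sigma_\phi)\subset\WF(\tau_\phi).
\end{displaymath}
\end{Lemma}

\proof
If $\omega\in\A$ is closed, then $\int\tau_K\omega=\int(1+d\sigma_K)\omega=\int\omega$. In other words, $\nu(\omega,0)=(\int\omega)\chi$. So $v:=\tau_\phi-\langle\phi,\chi\rangle$ annihilates all closed forms, which means that it is closed and has no harmonic part.

The Hodge decomposition on $S$, applied to the coefficient of each $e_I$, gives $v=d\delta Gv$. Here $\delta$ is the codifferential and $G$ the Green operator. Since $\delta G$ is pseudodifferential, $\delta Gv$ satisfies the first and the third condition. To satisfy the second, add a suitable smooth element of $\Omega^{n-1}(S)\otimes\Lambda^nV$. Such an element is odd and closed.
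\endproof

Let $f=\nu(w,c)$ with $w$ transversal to $\tau_\phi$. By \eqref{eq_shift} and Proposition \ref{prop_pairing}, we may define
\begin{displaymath}
(\phi\star f)(K):=\langle\phi,f(K+\bullet)\rangle,\qquad K\in\K^\infty.
\end{displaymath}

\begin{Lemma}\label{lemma_star}
In this situation, $\phi\star f=\nu\big(\tau_\phi w+c\sigma_\phi,\ c\langle\phi,\chi\rangle\big)$.
\end{Lemma}

\proof
By \eqref{eq_shift},
\begin{displaymath}
(\phi\star f)(K)=\int\tau_K\tau_\phi w+c\left(\int\tau_\phi\sigma_K+\langle\phi,\vol\rangle\right).
\end{displaymath}
By Lemmas \ref{lemma_addition} and \ref{lemma_primitive} and by \eqref{eq_stokes}, the bracket equals
\begin{displaymath}
\langle\phi,\chi\rangle\int\sigma_K+\int(d\sigma_K)\sigma_\phi+\int\sigma_\phi=\langle\phi,\chi\rangle\vol(K)+\int\tau_K\sigma_\phi.
\end{displaymath}
\endproof

In particular, for $\psi\in\Val^\infty(V)$ the function $\phi\star\psi$ is represented by a current whose wave front lies in $\WF(\tau_\phi)$. This gives a meaning to \eqref{eq_idea}.

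\begin{Definition}\label{def_convolution}
The convolution of a transversal pair $\phi_1,\phi_2\in\Val^\infty(V)^*$ is given by
\begin{displaymath}
\langle\phi_1*\phi_2,\psi\rangle:=\langle\phi_1,\phi_2\star\psi\rangle,\qquad\psi\in\Val^\infty(V).
\end{displaymath}
\end{Definition}

\proof[Proof of Theorem \ref{thm_convolution}, items (1)--(4)]
We abbreviate $\tau_i:=\tau_{\phi_i}$ and $\sigma_i:=\sigma_{\phi_i}$.

\emph{(1)} By Proposition \ref{prop_pairing}, the definition does not depend on a representation of $\psi$ or on the choice of $\sigma_2$. Lemmas \ref{lemma_primitive} and \ref{lemma_star} give
\begin{multline}\label{eq_formula}
\langle\phi_1*\phi_2,\nu(\omega,c)\rangle=\int\tau_1\tau_2\,\omega\\
+c\left(\int(d\sigma_1)\sigma_2+\langle\phi_1,\chi\rangle\langle\phi_2,\vol\rangle+\langle\phi_1,\vol\rangle\langle\phi_2,\chi\rangle\right).
\end{multline}
This is linear and continuous in $(\omega,c)\in\A\oplus\C$. As $\nu$ is a quotient map, $\phi_1*\phi_2$ belongs to $\Val^\infty(V)^*$. Moreover $\tau_{\phi_1*\phi_2}=\tau_1\tau_2$.

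\emph{(2)} From \eqref{eq_det}, \eqref{eq_tau} and \eqref{eq_action} we get $\tau_{g\phi}=g\tau_\phi$, so $g$ preserves transversality. The same equations give $\langle g\phi,gf\rangle=\langle\phi,f\rangle$ for the pairing of Proposition \ref{prop_pairing}. The definition of $\star$ gives $(g\phi)\star(g\psi)=g(\phi\star\psi)$. Hence
\begin{displaymath}
\langle(g\phi_1)*(g\phi_2),g\psi\rangle=\langle g\phi_1,g(\phi_2\star\psi)\rangle=\langle\phi_1*\phi_2,\psi\rangle.
\end{displaymath}

\emph{(3)} Bilinearity is clear from the definition. Commutativity follows from \eqref{eq_formula} and \eqref{eq_stokes}. An element of $\Val^\infty(V)^*$ has degree $k$ exactly when each dilation $t\cdot\mathrm{Id}$, $t>0$, multiplies it by $t^{n-k}$. By (2), factors of degrees $k$ and $l$ have a product of degree $k+l-n$.

Let $\phi_1,\phi_2,\phi_3$ be transversal. The wave front bound for products shows that both bracketings, and all pairings below, are defined. Given $\psi\in\Val^\infty(V)$, write $f:=\phi_3\star\psi=\nu(w,c)$ with $\WF(w)\subset\WF(\tau_3)$. Then
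\begin{align*}
\langle(\phi_1*\phi_2)*\phi_3,\psi\rangle&=\int(\tau_1\tau_2)w+c\langle\phi_1*\phi_2,\vol\rangle\\
&=\int\tau_1(\tau_2w)+c\langle\phi_1,\phi_2\star\vol\rangle=\langle\phi_1,\phi_2\star f\rangle.
\end{align*}
Since Minkowski addition is associative, $f(K+\bullet)=\phi_3\star(\psi(K+\bullet))$ for $K\in\K^\infty$. Applying $\phi_2$ gives $\phi_2\star f=(\phi_2*\phi_3)\star\psi$. Therefore $\langle\phi_1,\phi_2\star f\rangle=\langle\phi_1*(\phi_2*\phi_3),\psi\rangle$.

\emph{(4)} The embedding $\PD:\Val^\infty(V)\to\Val^\infty(V)^*$ comes from Alesker's pairing \cite{alesker04}, the top degree part of his product. This pairing is jointly continuous and $\SO(n)$-invariant, and it satisfies $\langle\PD\mu_A,\mu_B\rangle=\vol(B+(-A))$ for $A,B\in\K^\infty$. By density, $\PD\mu_A=M(-A)$.

For $\mu\in\Val^\infty(V)$, the current $\tau_{\PD\mu}$ is smooth. This is known from an explicit formula \cite{alesker_bernig12}, but it can also be seen directly. By joint continuity, these currents have uniformly bounded order, so they lie in one Sobolev space. By invariance, the space they form is preserved by $\sum_jX_j^2$, where $X_j$ runs over a basis of $\mathfrak{so}(n)$. This operator is elliptic on $S$, and elliptic regularity for its powers gives smoothness.

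Consequently $\PD\mu*\PD\mu'$ is defined for all $\mu,\mu'\in\Val^\infty(V)$. By Lemma \ref{lemma_star}, $\PD\mu'\star\psi$ is a smooth valuation, so $\langle\PD\mu*\PD\mu',\psi\rangle$ is continuous in $\mu$. By commutativity it is also continuous in $\mu'$. It therefore suffices to verify $\PD\mu*\PD\mu'=\PD(\mu*\mu')$ for $\mu=\mu_A$ and $\mu'=\mu_B$. In this case, by Definition \ref{def_convolution} and \eqref{eq_bernig_fu}, both sides send $\psi$ to $\psi(-(A+B))$.
\endproof

The next two remarks are not needed for the proofs.

\begin{Remark}
With the primitives constructed in Lemma \ref{lemma_primitive}, formula \eqref{eq_formula} is jointly sequentially continuous when the wave fronts stay in fixed transversal closed cones. The product of \cite{bernig_faifman} is characterized there as the only extension of the smooth convolution with this property, so the two products agree.
\end{Remark}

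\begin{Remark}\label{rem_associativity}
Schwartz's example of non-associativity for distributions carries over to valuations. Let $n=3$, and write points of $S$ other than the poles as directions of $\theta+ze_3$, with $\theta$ a unit vector in $e_3^\perp$. For a compactly supported distribution $r$ on $(0,\infty)$, put $x_r:=r(z)\theta+\zeta(z)e_3$, where $\zeta'=-r'/z$ and $\zeta=0$ for $z\leq0$.

If $r$ is smooth, then $\langle u,dx_r(u)\rangle=0$, so $x_r=x_K-x_L$ for some $K,L\in\K^\infty$. The functional $\phi_r:\nu(\omega,c)\mapsto\int(dx_r)\omega$ is then well defined, being the component of degree $2$ of $M(K)-M(L)$. By approximation it is well defined for all $r$.

If $r$ or $s$ is smooth, then $dx_r\,dx_s=(rs)'\,dz\,(\theta-e_3/z)\,d\theta$. So $\phi_r*\phi_s$, which has degree $1$, depends only on $rs$. If $rs$ is smooth as well, \eqref{eq_formula} gives
\begin{displaymath}
\langle\phi_q*(\phi_r*\phi_s),\vol\rangle=\int x_q\,(dx_r\,dx_s)=\pm2\pi\int q\cdot(rs)\,z^{-2}\,dz.
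\end{displaymath}
Take $q=\delta_1$, $r=(z-1)\kappa$ and $s=\kappa\,\mathrm{p.v.}\frac1{z-1}$, where $\kappa\in C_c^\infty(0,\infty)$ and $\kappa(1)=1$. Then $qr=0$ and $rs=\kappa^2$. Both bracketings are defined, but $(\phi_q*\phi_r)*\phi_s=0\neq\phi_q*(\phi_r*\phi_s)$.
\end{Remark}

\section{Compatibility of the two products}
\label{sec_compatibility}

\begin{Proposition}\label{prop_minkowski}
Let $\phi_1=\sum_ia_iM(K_i)$ and $\phi_2=\sum_jb_jM(L_j)$ be finite sums with $a_i,b_j\in\C$ and $K_i,L_j\in\K$. If $\phi_1,\phi_2$ are transversal, then
\begin{displaymath}
\phi_1*\phi_2=\sum_{i,j}a_ib_jM(K_i+L_j).
\end{displaymath}
\end{Proposition}

\proof
For $\psi\in\Val^\infty(V)$ we have $\phi_2\star\psi=\sum_jb_j\psi(\bullet+L_j)$, which extends continuously to $\K$. By Proposition \ref{prop_pairing}, $\langle\phi_1,\phi_2\star\psi\rangle=\sum_{i,j}a_ib_j\psi(K_i+L_j)$.
\endproof

It remains to see that general position implies transversality.

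\begin{Definition}\label{def_general_position}
Polytopes $P,Q$ are in general position if their normal cones meet transversally, that is, if $\check n(F,P)$ and $\check n(G,Q)$ together span $V$ whenever they intersect. Elements $x,y\in\Pi(V)$ are in general position if they can be written as $x=\sum_ia_i[P_i]$ and $y=\sum_jb_j[Q_j]$ with every pair $P_i,Q_j$ in general position.
\end{Definition}

The cone $\check n(P^u,P)$ contains $u\in S$ and spans $(\lin P^u)^\perp$. So polytopes in general position satisfy
\begin{equation}\label{eq_general_position}
\lin P^u\cap\lin Q^u=\{0\}\qquad\text{for all }u\in S.
\end{equation}

\begin{Lemma}\label{lemma_wf_polytope}
For a polytope $P$, the fiber of $\WF(\tau_{M(P)})$ over $u\in S$ is contained in $\lin P^u\subset u^\perp=T_u^*S$.
\end{Lemma}

\proof
By \eqref{eq_dictionary} and \eqref{eq_normal_cycle}, the coefficient of each $e_I$ in $\tau_{M(P)}$ is a linear combination of the currents of integration over the $\check n(F,P)$. Use the chart which sends $\xi\in u^\perp$ to the direction of $u+\xi$. By \eqref{eq_faces}, the set $\check n(F,P)$ is described near $\xi=0$ by the condition $F\subset(P^u)^\xi$. This condition is unchanged when a vector orthogonal to $\lin P^u$ is added to $\xi$. Near $0$, the coefficients of our currents are therefore annihilated by the derivatives in all such directions. By \cite[Theorem 8.3.1]{hoermander}, their wave fronts over $u$ are orthogonal to these directions.
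\endproof

\proof[Proof of Theorem \ref{thm_convolution}, item (5)]
Write $x,y$ as in Definition \ref{def_general_position}. By \eqref{eq_general_position} and Lemma \ref{lemma_wf_polytope}, each $M(P_i)$ is transversal to each $M(Q_j)$. Hence $M(x),M(y)$ are transversal, and Proposition \ref{prop_minkowski} gives
\begin{displaymath}
M(x)*M(y)=\sum_{i,j}a_ib_jM(P_i+Q_j)=M(x\cdot y).
\end{displaymath}
\endproof

\end{document}
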